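\documentclass[twocolumn,amssymb]{revtex4}
\usepackage{amsmath}
\newcommand{\BE}{\begin{equation}}
\newcommand{\EE}{\end{equation}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}

\begin{document}

\title{Optimal speed of multi-qubit gates for trapped ions in a dynamic field gradient using dressed states}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A dynamic magnetic field gradient couples the dressed states of trapped ions to their motion, with no need to null the field. We determine how fast such a gradient, assisted by ideal addressed $\pi$ pulses, can generate an arbitrary Ising gate on $N$ ions. For a weak gradient and delocalized modes of similar frequency, the minimal time is $\sqrt{N\gamma}/G$ up to a constant factor. Here $G$ measures the spin-motion coupling of one ion, and $\gamma$ is a factorization norm of the matrix of target phases. The gates that attain this time are exact for every motional state. Every Ising gate is possible in a time of order $N^{3/4}/G$, and almost all need this long. Schemes that decouple spins and motion before each layer of pulses need at least a time of order $N^{5/4}/G$.
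\end{abstract}

\maketitle

Trapped atomic ions interact through their common vibrational motion, which makes a single Coulomb crystal a fully connected quantum register \cite{Cirac1995}. The required coupling between spins and motion can be produced without lasers by a static \cite{Mintert2001} or a dynamic \cite{Ospelkaus2008} magnetic field gradient. With such magnetic gradient induced coupling (MAGIC), two-qubit gates have reached fidelities above $99.99\%$ \cite{Hughes2025}. The available gradients are limited, however, and so is the speed of the gates.

W\"olk and Wunderlich showed that a resonant dynamic gradient acts on dressed states as a static gradient acts on bare states \cite{Woelk2016}. The field then need not vanish at the ions, the ions can be addressed in frequency space, and all pairs acquire a spin-spin coupling. Addressing of such qubits has recently been demonstrated \cite{Boldin2026}. The coupling has a fixed pattern and is quadratic in the gradient $B'$. Sequences of $\pi$ pulses can reshape it into any other pattern, and the duration of these sequences has been optimized \cite{Bassler2023,Friese2026}, but it remains proportional to $1/B'^2$.

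Forces close to a motional resonance give gate times proportional to $1/B'$. They are obtained by modulating the gradient \cite{Ospelkaus2008} or by flipping the spins rapidly \cite{Arrazola2018}. Orozco-Ruiz and Mintert realize arbitrary Ising gates by alternating numerically optimized global waveforms, which drive all modes, with layers of $\pi$ pulses \cite{Orozco2026} (see also \cite{Richerme2025}). For ions driven by individual laser beams, such gates are likewise designed numerically \cite{Grzesiak2020,Peleg2023,Huang2026}. Peleg \emph{et al.} conjecture that their cost is set by a nuclear norm \cite{Peleg2023}, and a rigorous lower bound is known for one pair of ions \cite{Bluemel2019}. We know of no matching upper and lower bounds for general gates.

In this Letter we prove such bounds. We extend the equivalence of Ref.~\cite{Woelk2016}: one dynamic gradient with an arbitrary offset, together with $\pi$ pulses, acts exactly like $N$ independently modulated gradients without offset. We use this freedom to construct every Ising gate in a time that, for weak gradients and delocalized modes of similar frequency, is optimal up to a constant factor. For almost all gates this time is shorter, by at least a factor of order $\sqrt N$, than that of any sequence of closed global waveforms and $\pi$ pulses.

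We first recall the dynamics in the dressed basis and state the bounds. We then derive the lower bounds, construct the gates for independent forces, and finally return to a single global field.

{\em Dynamic magnetic gradient.}
Consider $N\ge2$ ions in the field $u(t)B(z)\cos\omega_0t$, resonant with the bare qubits, with an envelope $|u|\le1$. As in Ref.~\cite{Woelk2016}, we take the motion to be harmonic, expand $B$ to first order, and drop terms rotating at $2\omega_0$. With $\hbar=1$,
\BE
H=\sum_n\nu_na_n^\dagger a_n+\sum_jf_j(t)Z_j\Big[\Omega_j+\sum_ng_{jn}(a_n+a_n^\dagger)\Big].
\label{eq:H}
\EE
Here $Z_j=\sigma_x^{(j)}$ is diagonal in the dressed basis, $\Omega_j=\mu B_j/2$, and $g_{jn}=\mu B'b_{jn}q_n/2$. The $N$ modes have frequencies $\nu_n$, mode vectors $b_{jn}$ and zero-point extents $q_n$. Reference \cite{Woelk2016} treats $f_j=1$. We also allow instantaneous $\pi$ pulses on individual dressed qubits. In the frame that follows these pulses, $f_j=s_ju$ with signs $s_j(t)=\pm1$.

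For a function on $[0,T]$ we write
\BE
\hat f(\lambda)=\frac1T\int_0^T\!f\,\E^{\I\lambda t}dt,\qquad \|f\|^2=\frac1T\int_0^T\!f^2dt .
\EE
The Magnus series for \eq{eq:H} ends at second order \cite{Garcia2005}. The first order gives single-qubit phases $T\Omega_j\hat f_j(0)$ and displaces mode $n$ by $-\I T\sum_jg_{jn}\hat f_j(\nu_n)Z_j$. The second order gives the Ising gate $\exp(\I\sum_{j<k}\theta_{jk}Z_jZ_k)$, where $\theta_{jk}=\Theta_{jk}(f_j,f_k)$ and
\BE
\Theta_{jk}(f,f')=\sum_ng_{jn}g_{kn}\!\iint\! f(t)f'(t')\sin(\nu_n|t-t'|)\,dt\,dt' .
\label{eq:Theta}
\EE
Spins and motion decouple at time $T$ if and only if $g_{jn}\hat f_j(\nu_n)=0$ for all $j$ and $n$. We call such forces closed. The phases of consecutive closed forces add.

{\em Minimal gate time.}
Let $\theta$ be a real symmetric matrix with zero diagonal. We denote by $T_{\min}(\theta)$ the shortest time in which closed forces with $|f_j|\le1$ produce $\theta$. The target enters the bounds through
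\BE
\gamma(\theta)=\min\max_j\big(|x_j^+|^2+|x_j^-|^2\big),
\label{eq:gamma}
\EE
where the minimum is over real vectors with
\BE
\theta_{jk}=x_j^+\!\cdot x_k^+-x_j^-\!\cdot x_k^-\qquad(j\neq k).
\label{eq:factor}
\EE
This is the factorization norm $\gamma_2$ \cite{Linial2007} with the diagonal left free. It is the value of a semidefinite program for the two Gram matrices.

The crystal enters through four numbers. The first is the smallest distance $\delta>0$ among $0,\nu_1,\dots,\nu_N$. Next we choose any $\bar g_n\ge\max_j|g_{jn}|$ and set
\BE
G^2=\sum_n\bar g_n^2,\qquad p_n=\frac{\bar g_n^2}{G^2},\qquad\chi=N\max_np_n .
\EE
Thus $G\propto B'$ measures the coupling of an ion to all modes, and $\chi$ measures how unequal the modes are. The last number, $\beta$, measures how well the ions share their modes. We choose $|h_{jn}|\le|g_{jn}|/\bar g_n$ and $\beta$ such that, for all $\theta$,
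\BE
\gamma(\theta/O)\le\beta\gamma(\theta),\qquad O_{jk}=\sum_np_nh_{jn}h_{kn},
\label{eq:beta}
\EE
with entrywise division. A center-of-mass mode always makes $\beta$ finite. Crystals in which $\beta$ and $\chi$ are bounded independently of $N$ are given in the discussion.

We abbreviate $\ell=1+\ln N$ and $\bar g=\max_n\bar g_n$. The letter $C$ denotes numerical constants, which may change from line to line. Our main result is that, for every $\theta$,
\begin{align}
T_{\min}(\theta)&\ge\sqrt{\frac{\pi}{4\chi}}\,\frac{\sqrt{N\gamma(\theta)}}{G}-\frac{3\pi\ell}{\delta},\label{eq:lower}\\
T_{\min}(\theta)&\le A\,\frac{\sqrt{N\gamma(\theta)}}{G}+A'\,\frac{\chi\ell^2}{\delta}.\label{eq:upper}
\end{align}
Here $A=C\beta^{3/2}\sqrt{\ln2\beta}$, and $A'$ is a polynomial in $\beta$. The terms containing $\delta$ do not depend on the gradient. The time in \eq{eq:upper} is attained with a constant dressing field, $u=1$, and finitely many $\pi$ pulses. The construction also gives $\hat f_j(0)=0$, so the offsets $\Omega_j$ cancel exactly.

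Up to single-qubit rotations, a gate determines its $D=N(N-1)/2$ phases only modulo $\pi/2$. Let $F(T)$ be the fraction of all gates, with phases uniform modulo $\pi/2$, that can be produced within time $T$. We show that
\BE
F(T)\le\Big(\frac{CG^2T^2}{N^{3/2}}\Big)^{D}\quad\text{for }T\ge\frac{6\pi\chi\ell}{\delta}.
\label{eq:typical}
\EE
We call a scheme segmented if it applies $\pi$ pulses only between global waveforms that are each closed. The scheme of Ref.~\cite{Orozco2026}, with its boundary conditions for oscillating gradients, is of this type. For any number and choice of segments,
\BE
F_{\rm seg}(T)\le\Big(\frac{C\chi G^2T^2}{N^{5/2}}\Big)^{D}\quad\text{for }T\ge\frac{N\ell}{\delta}.
\label{eq:seg}
\EE

The derivations use three properties of $\gamma$. If $\theta_{jk}=x_j\cdot y_k+y_j\cdot x_k$, then rescaling and setting $x^\pm=(x\pm y)/\sqrt2$ gives
\BE
\gamma(\theta)\le2\max_j|x_j|\,\max_j|y_j| .
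\label{eq:g1}
\EE
Furthermore,
\begin{align}
\max_{j,k}|\theta_{jk}|\le\gamma(\theta)&\le\max_j\Big(\sum_k\theta_{jk}^2\Big)^{1/2},\label{eq:g2}\\
\gamma(\theta)&\le2\Big(\sum_{j,k}\theta_{jk}^4\Big)^{1/4}.\label{eq:g3}
\end{align}
The left side of \eq{eq:g2} is the Cauchy-Schwarz inequality. For the right side, take $x_j$ to be half of row $j$ and $y_k$ the $k$th unit vector. Equation (\ref{eq:g3}) is a dual form of Littlewood's $4/3$ inequality. By Cauchy-Schwarz, every set $I$ of ions contains an ion $j$ with $\sum_{k\in I}\theta_{jk}^2\le(\sum_{i,k}\theta_{ik}^4)^{1/2}$. Remove such ions one at a time, and let $x_j$ be row $j$ restricted to the ions present when $j$ is removed. Then \eq{eq:g1} applies with the same $y_k$.

{\em Spectral form of the spin-spin coupling.}
Let $f_{nm}=\hat f(\nu_n-2\pi m/T)$ for integer $m$. We call the pair $(n,m)$ a channel. The $f_{nm}$ are the Fourier coefficients of $\dot\alpha$, where $\alpha(t)=\int_0^tf\E^{\I\nu_nt'}dt'$. For $f'=f$ the double integral in \eq{eq:Theta} equals $2\,\mathrm{Im}\int\dot\alpha\,\alpha^*dt$. If $f_{n0}=0$, Parseval's identity turns it into $(T^2/\pi)\sum_{m\ne0}|f_{nm}|^2/m$. For closed forces we therefore have, exactly,
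\BE
\begin{split}
\Theta_{jk}(f,f')&=\frac{T^2}{\pi}\,z_j(f)\cdot S\,z_k(f'),\\
z_j(f)&=\big(g_{jn}f_{nm}/\sqrt{|m|}\big)_{n,\,m\neq0}.
\end{split}
\label{eq:z}
\EE
Complex entries are read as pairs of real ones, and $S$ multiplies each entry by the sign of $m$.

The same force feeds all channels. To bound its total effect, divide the frequency axis into half-open cells of length $2\pi/T$. Each cell contains the frequency of one channel of each mode. Given any set of channels with $m\ne0$, order those in a cell by increasing $|m|$. The first $i$ of them belong to $i$ different modes, whose frequencies differ by at most $2\pi(2|m_i|+1)/T$. Hence
\BE
(i-1)\,\delta\le6\pi|m_i|/T .
\label{eq:cell}
\EE
The large sieve inequality \cite{Montgomery1974} states that $\sum_r|\hat f(\lambda_r)|^2\le[1+2\pi/(T\Delta)]\|f\|^2$ if the $\lambda_r$ are at least $\Delta$ apart. Applied separately to even and odd cells, it shows that the $i$th channels of all cells together carry $\sum|f_{nm}|^2\le4\|f\|^2$.

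Now let $L_n\ge1$ be integers with $\bar g_n^2/L_n\le w$, and consider the channels with $|m|\ge L_n$. The weight $\bar g_n^2/|m|$ is at most $w$ for $i=1$, and it is bounded by \eq{eq:cell} for $i\ge2$. Summing over $i$ gives, for every $f$,
\BE
\sum_n\sum_{|m|\ge L_n}\frac{\bar g_n^2|f_{nm}|^2}{|m|}\le4\Big(w+\frac{6\pi\ell\bar g^2}{\delta T}\Big)\|f\|^2 .
\label{eq:sieve}
\EE

{\em Lower bounds.}
Equation (\ref{eq:z}) is a factorization of the form (\ref{eq:factor}). With $L_n=1$ in \eq{eq:sieve} we obtain
\BE
\gamma(\theta)\le\frac4\pi\,\bar g^2\,T\Big(T+\frac{6\pi\ell}{\delta}\Big).
\EE
Since $\bar g^2=\chi G^2/N$, this proves \eq{eq:lower}.

The other two bounds follow by comparing volumes. Urysohn's inequality \cite{Pisier1989} implies that a convex body in $\mathbb R^D$ has volume at most $(CW/D)^D$. Here $W$ is the mean of the maximum of $Y\cdot\theta$ over the body, for a standard Gaussian vector $Y$. Regard $Y$ as a symmetric matrix with zero diagonal, whose mean operator norm is at most $C\sqrt N$. On the ball $\gamma\le r$, \eq{eq:factor} gives $Y\cdot\theta\le Nr\|Y\|$. This ball therefore has volume at most $(Cr/\sqrt N)^D$. Reduction modulo $\pi/2$ does not increase volume, and $N^2\le4D$. Thus a set of phase matrices covered by $C^{N^2}$ balls of radius $r$ represents at most a fraction
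\BE
\big(Cr/\sqrt N\big)^D
\label{eq:vol}
\EE
of all gates.

To prove \eq{eq:typical}, set $w=G^2/N$. By \eq{eq:sieve}, the channels with $|m|\ge Np_n$ contribute a matrix with $\gamma\le CwT^2$. Fewer than $2N$ channels remain. By \eq{eq:cell} no two of them share a cell, so they carry $\sum|f_{nm}|^2\le4$. Round the real and imaginary parts of these amplitudes to multiples of $|m|/(N^{3/2}p_n)$. The rounding errors obey
\BE
\sum(Np_n/m)^2|\Delta f_{nm}|^2\le1,
\EE
so by \eq{eq:g1} the resulting change of $\theta$ has $\gamma\le CwT^2$.

The grid boxes around the rounded vectors lie in a ball of radius 4 and dimension at most $4N$. Comparing volumes, the number of rounded vectors per ion is at most $C^N\prod(Np_n/m)^2\le C^N\E^{4N}$, where we used $x^k/k!\le\E^x$. Equation (\ref{eq:vol}) with $r=CG^2T^2/N$ now gives \eq{eq:typical}.

For a segmented scheme, order the segments by decreasing duration, so that $t_l\le T/l$. Segment $l$ contributes $s_js_k\sum_n\lambda_{ln}g_{jn}g_{kn}$, a matrix with $\gamma\le\bar g^2\sum_n|\lambda_{ln}|$. Equation (\ref{eq:sieve}) with equal $\bar g_n$, together with $\ell/\delta\le T/N$, gives
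\BE
\sum_n|\lambda_{ln}|\le Ct_l\,(t_l+T/N).
\EE
Summed over all $l>N$, this is at most $CT^2/N$. For $l\le N$ it is at most $CT^2/l^2$. The vector $(\lambda_{ln})_n$ then lies within $T^2/N^2$, in the sum norm, of one of $(CN^2/l^2)^N$ fixed points. Including the signs, the first $N$ segments allow $\prod_{l\le N}(CN^2/l^2)^N\le C^{N^2}$ choices. Equation (\ref{eq:vol}) with $r=C\bar g^2T^2/N$ gives \eq{eq:seg}.

{\em Forces of bounded amplitude.}
To reach the lower bound, all modes must be driven at once. A sum of many tones has high peaks, and clipping them spoils closure. We now show that a random waveform can nevertheless be made bounded at small cost while remaining exactly closed.

Let $\V=\V_0\oplus\V_1$ be an orthogonal sum of finite-dimensional spaces of continuous real functions on $[0,T]$. Suppose that $x(t)^2\le d\|x\|^2$ for all $x\in\V$ and all $t$. Let $y$ be a centered Gaussian vector in $\V_1$ with covariance at most $\tau^2$ times the identity. For $s\ge1$, let $f$ be the function nearest to $y$ that satisfies $f\perp\V_0$ and $|f(t)|\le s\tau\sqrt d$. We claim that
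\BE
\Ex\exp\frac{\|f-y\|^2}{2\tau^2}\le\exp\big(d\,\E^{-s^2/2}\big).
\label{eq:clip}
\EE

We may take $\tau=1$. The distance to a convex set is convex, so by Jensen's inequality it suffices to treat a standard Gaussian $y$. Let $[x]$ be the function $x$ clipped at $\pm s\sqrt d$. The function $\Phi(x)=\|x-[x]\|^2/2$ is convex, with gradient $x-[x]$. On $\V_0$, the function
\BE
\Psi(\psi)=\Phi(y+\psi)-\|\psi\|^2/2
\EE
tends to $-\infty$ at infinity and so has a maximizer $\psi_*$. Stationarity says that $[y+\psi_*]\perp\V_0$. This clipped function is thus admissible, and its squared distance from $y$ is $2\Psi(\psi_*)$. Convexity of $\Phi$ gives $\Psi(\psi)\ge\Psi(\psi_*)-\|\psi-\psi_*\|^2/2$. Integrating $\E^\Psi$ over $\V_0$ and averaging over $y$ yields
\BE
\Ex\,\E^{\|f-y\|^2/2}\le\Ex\,\E^{\Psi(\psi_*)}\le\Ex\,\E^{\Phi(x)},
\EE
where $x$ is a standard Gaussian vector in $\V$.

We bound the last mean by the geometric Brascamp-Lieb inequality \cite{Ball1989}. If unit vectors $e_t\in\V$ and a measure $c$ satisfy $\int e_te_t^{\sf T}dc=1$, then for continuous $\varphi\ge0$
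\BE
\Ex\exp\!\int\!\varphi(x\cdot e_t)\,dc\le\big(\Ex\,\E^{\varphi(\xi)}\big)^{\dim\V},
\EE
with $\xi$ a standard normal variable. (The integral form follows from the finite one by Riemann sums and Fatou's lemma.) Write $x(t)=k_t\,x\cdot e_t$, where $0\le k_t\le\sqrt d$. The measure $dc=k_t^2dt/T$ has the required property, and its mass is $\dim\V\le d$. For $\varphi(\xi)=\max(|\xi|-s,0)^2/2$ we have $\Phi(x)\le\int\varphi(x\cdot e_t)dc$, and direct integration gives $\Ex\,\E^{\varphi(\xi)}\le1+\E^{-s^2/2}$. This proves \eq{eq:clip}.

{\em Construction of the gate.}
We first reduce the missing phases by a factor of four, then iterate, and finally remove a small remainder exactly.

Applying \eq{eq:beta} to a single pair shows that $1/\beta\le|O_{jk}|\le1$. Let $L=\lceil C\beta^2\rceil$ with $C$ sufficiently large, and set
\BE
w=\frac{G^2}{NL},\quad L_n=\lceil NLp_n\rceil,\quad T\ge T_1=\frac{C\chi L^3\ell}{\delta}.
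\EE
Then $\sum_nL_n\le2NL$. Let $\V$ be spanned by the constant function and by the sines and cosines at the channel frequencies with $|m|<2L_n$. Define $\V_0$ in the same way with $|m|<L_n$, and let $\V_1$ be its orthogonal complement in $\V$. We call the channels with $L_n\le|m|<2L_n$ active. Every $f\perp\V_0$ is closed, has $\hat f(0)=0$, and by \eq{eq:sieve} obeys
\BE
|z_j(f)|^2\le Cw\|f\|^2 .
\label{eq:zbound}
\EE

Put $M=\lceil4\chi L^2\rceil$. The exponentials with frequencies $0$ and $\pm(\nu_n-2\pi m/T)$, $|m|\le M$, form clusters around $0$ and $\pm\nu_n$. Within a cluster they are orthonormal. Between clusters $i$ places apart, their overlap is at most $4/(i\delta T)$. Summing over a row shows that their Gram matrix differs from the identity by at most $CM\ell/(\delta T)\le1/L$ in operator norm.

It follows that we may take $d=32NL$, and that the active amplitudes of $y\in\V_1$ can be prescribed freely. They satisfy
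\BE
2\sum_{\rm active}|y_{nm}|^2\ge(1-1/L)\|y\|^2\ge\|y\|^2/2 .
\label{eq:active}
\EE
The same sum over all $|m|\le M$ is at most $(1+1/L)\|y\|^2$. Using this for the inactive channels with $|m|\le M$, and \eq{eq:sieve} for $|m|>M$, we find
\BE
\sum_{\rm inactive}|z_j(y)_{nm}|^2\le Cw\|y\|^2/L .
\label{eq:inactive}
\EE

By \eq{eq:beta}, the matrix $\theta/[\beta\gamma(\theta)O]$ has a factorization (\ref{eq:factor}) with $|x_j^+|^2+|x_j^-|^2\le1$. For each active channel we draw an independent standard Gaussian vector $\xi_{nm}$, common to all ions. Ion $j$ is assigned the waveform $y_j\in\V_1$ with amplitudes
\BE
(y_j)_{nm}=\frac\tau2\,\frac{h_{jn}\bar g_n}{g_{jn}}\sqrt{\frac{|m|}{2L_n}}\;x_j^{\pm}\cdot\xi_{nm}.
\label{eq:y}
\EE
The sign is that of $m$, and the amplitude is zero if $g_{jn}=0$. By \eq{eq:active}, $y_j$ has covariance at most $\tau^2$. We choose $s^2=2\ln L$ and $s\tau\sqrt d=1/2$.

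Let $z_j^0$ be the active part of $z_j(y_j)$, and let $\theta^0_{jk}=T^2z^0_j\cdot Sz^0_k/\pi$. Inserting \eq{eq:y} gives
\BE
\Ex\,\theta^0=\frac{\kappa\,\theta}{\beta\gamma(\theta)},\qquad\kappa=\frac{\tau^2G^2T^2}{8\pi}=\frac{G^2T^2}{2048\pi NL\ln L}.
\EE
Each entry of $\theta^0$ is a sum of independent terms $(x_j^\pm\cdot\xi_{nm})(x_k^\pm\cdot\xi_{nm})$ with coefficients of modulus at most $\kappa p_n/L_n$. The squared coefficients sum to at most $2\kappa^2/(NL)$. The fourth central moment of the entry is therefore at most $C\kappa^4/(NL)^2$. By \eq{eq:g3} and Markov's inequality,
\BE
\gamma(\theta^0-\Ex\,\theta^0)\le C\kappa/\sqrt L
\label{eq:fluct}
\EE
with probability at least $3/4$.

Now replace $y_j$ by the nearest $f_j\perp\V_0$ with $|f_j|\le1/2$. The right side of \eq{eq:clip} equals $\E^{32N}$. Hence, with probability at least $3/4$, all ions satisfy $\|f_j-y_j\|^2\le C\tau^2N$. By the chi-square tail bound, with probability at least $3/4$ they all satisfy $\sum_{\rm active}|(y_j)_{nm}|^2\le C\tau^2NL$. We fix a sample for which all three events occur. Equations (\ref{eq:zbound})--(\ref{eq:inactive}) then give
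\BE
|z_j^0|\le C\tau G,\qquad|z_j(f_j)-z_j^0|\le C\tau G/\sqrt L .
\EE
By Eqs.~(\ref{eq:g1}) and (\ref{eq:fluct}), the phases produced by the $f_j$ differ from $\Ex\,\theta^0$ by at most $C\kappa/\sqrt L$ in the norm $\gamma$.

Choose the smallest $T\ge T_1$ with $\kappa\ge\beta\gamma(\theta)$, and multiply all forces by $\sqrt{\beta\gamma(\theta)/\kappa}$. The phases now differ from $\theta$ by at most $C\beta\gamma(\theta)/\sqrt L\le\gamma(\theta)/4$. This round lasts
\BE
T=\max\big\{T_1,\;C\sqrt{\beta L\ln L}\,\sqrt{N\gamma(\theta)}/G\big\}.
\label{eq:round}
\EE
When we repeat it for the missing phases, the second entry at least halves each time.

It remains to end the iteration. As in Ref.~\cite{Grzesiak2020}, we use the fact that $\theta_{jk}$ is linear in each force. Set $T=T_1$, and let $\hat\Theta_{jk}$ be the symmetric operator on $\V_1$ that represents $\Theta_{jk}$.

Since $|O_{jk}|\ge1/\beta$, the modes with $|h_{jn}h_{kn}|\ge1/(2\beta)$ have total weight $\sum p_n\ge1/(2\beta)$. Discarding those with $NLp_n<1$ removes a weight of at most $1/L$. The others supply at least $NL/(4\beta)\ge N$ active channels with $g_{jn}g_{kn}/m\ge w/(8\beta)$. By Eqs.~(\ref{eq:active}) and (\ref{eq:inactive}), there is thus an $N$-dimensional subspace of $\V_1$ on which
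\BE
\Theta_{jk}(y,y)\ge\Lambda\|y\|^2,\qquad\Lambda=wT_1^2/(64\pi\beta).
\EE

Draw independent standard Gaussian vectors $\zeta_j\in\V_1$. In the subspace just found, choose a unit vector $e_{jk}$ orthogonal to the $N-2$ vectors $\hat\Theta_{ik}\zeta_i$ with $i\ne j,k$, and depending only on them. Given these vectors, $c_{jk}=\Theta_{jk}(\zeta_j,e_{jk})$ is Gaussian with standard deviation $\|\hat\Theta_{jk}e_{jk}\|\ge\Lambda$. A union bound gives a sample with $|c_{jk}|\ge\Lambda/(4N^2)$ and $\|\zeta_j\|^2\le4Nd$ for all $j\ne k$.

For a symmetric matrix $R$, set
\BE
f_k=\eta\,\zeta_k+\frac1\eta\sum_{j\ne k}\frac{R_{jk}}{2c_{jk}}\,e_{jk},\qquad\eta=\frac1{8d\sqrt N},
\EE
so that $|\eta\zeta_k|\le1/4$. These forces produce the phases $\theta^\zeta+R+Q(R)$. By \eq{eq:zbound}, the fixed matrix $\theta^\zeta$ has $\gamma\le CwT_1^2$, and the quadratic term obeys
\BE
\max|Q_{jk}|\le(N\beta)^C\max R_{jk}^2/(wT_1^2).
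\EE
Let $r_0=wT_1^2(N\beta)^{-C}$ with a sufficiently large exponent. On the cube $|R_{jk}|\le2r_0$ we then have $|Q_{jk}|\le r_0$ and $|f_k|\le1/2$. Brouwer's theorem, applied to $R\mapsto R'-Q(R)$, shows that every $\theta^\zeta+R'$ with $|R'_{jk}|\le r_0$ is produced exactly in time $T_1$.

We therefore apply the rounds (\ref{eq:round}) to the target $\theta-\theta^\zeta$. The rounds longer than $T_1$ are bounded by a geometric series. After them the missing phases have $\gamma\le wT_1^2$. Another $C\ln(N\beta)$ rounds of length $T_1$ bring them below $r_0$, and the exact step completes the gate. The durations add up to \eq{eq:upper}, and $|f_j|\le1/2$ throughout.

{\em Equivalence of global and individual modulation.}
Finally we show that any forces with $|f_j|\le1/2$ can be replaced by signs $s_j(t)=\pm1$ with finitely many jumps, without changing the duration or the propagator (up to a global phase). With the other forces fixed, $f_j$ enters only through $\hat f_j(0)$, the $\hat f_j(\nu_n)$ and the $\theta_{jk}$. These are finitely many integrals, linear in $f_j$. Let $\mathcal Z$ be the symmetric convex set of their values for $|f_j|\le1$. By pulse-width modulation, the values reached by sign functions are dense in $\mathcal Z$.

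These values also form a convex set. For finitely many integrable functions and any $\lambda\in[0,1]$, some finite union of intervals carries the fraction $\lambda$ of each integral \cite{Stromquist1985}. Using one sign function on such a union and another outside it gives any convex combination of their values. A dense convex subset of $\mathcal Z$ contains its relative interior, and hence $\mathcal Z/2$. We may thus replace the forces one ion at a time. The result is the time-independent Hamiltonian of Ref.~\cite{Woelk2016}, interrupted by $\pi$ pulses.

{\em Discussion.}
As a concrete example we take the sinusoidal modes $b_{j0}=1/\sqrt N$ and $b_{jn}=\sqrt{2/N}\cos[n\pi(j-\frac12)/N]$, $0<n<N$. They are exact for a uniform chain with nearest-neighbor coupling, and they approximate the transverse modes of an equally spaced string well \cite{Kyprianidis2023}. With $\bar g_n=\mu B'q_n/\sqrt{2N}$ we have $p_n\propto1/\nu_n$ and $G^2=(\mu B')^2\langle q_n^2\rangle/2$, where the brackets denote the average over modes. For $h_{jn}=\frac N2b_{jn}^2\sqrt{p_{\min}/p_n}$, summing the cosines gives
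\BE
O_{jk}=p_{\min}\Big[\frac{N-1}4+\frac N8\,\delta_{j+k,N+1}\Big]\qquad(j\ne k).
\EE
Thus $Np_{\min}/O_{jk}$ is a constant of at most 8, reduced by at most 4 on mirror pairs. By \eq{eq:g2}, restricting $\theta$ to these pairs does not increase $\gamma$. We may therefore take
\BE
\beta=12\,\nu_{\max}\langle1/\nu_n\rangle,\qquad\chi\le\nu_{\max}/\nu_{\min}.
\EE
Both numbers are bounded for a transverse band. For an axial spectrum $\nu_n\propto n+1$, $\beta$ grows only as $\ln N$. For sufficiently weak gradients, Eqs.~(\ref{eq:upper}) and (\ref{eq:typical}) then still agree up to logarithms for almost all gates.

The exact shape of the modes is not essential. Suppose that each ion has $|g_{jn}|\ge h\bar g_n$ on modes of total weight $\rho_j\ge\rho>1/2$. Set $h_{jn}=h$ on these modes and zero on the others. Then $O_{jk}=h^2\rho_j\rho_k(1+v_j\cdot v_k)$, where $v_{jn}=\sqrt{p_n}\,[h_{jn}/(h\rho_j)-1]$ and $|v_j|^2\le1/\rho-1<1$. Taking tensor products in \eq{eq:factor} shows that entrywise multiplication by $v_j\cdot v_k$ multiplies $\gamma$ by at most $\max|v_j|^2$. The geometric series gives $\beta=1/[h^2\rho(2\rho-1)]$.

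Let now $\beta$ and $\chi$ be bounded, and let $G\ll\delta$. Whenever some phase is of order one, the additive terms are negligible and $T_{\min}$ is of order $\sqrt{N\gamma(\theta)}/G$. A single pair, any set of disjoint pairs, and a uniform coupling of all pairs each take a time of order $N^{1/2}/G$. By \eq{eq:g2}, every gate has a representative with $\gamma\le\pi\sqrt N/4$. Hence $N(N-1)/2$ freely chosen couplings take at most a time of order $N^{3/4}/G$, which is only $N^{1/4}$ times that of one pair. By \eq{eq:typical} this is optimal for all but an exponentially small fraction of gates. By \eq{eq:seg}, segmented schemes need at least a time of order $N^{5/4}/G$. Flipping spins while they are still entangled with the motion is thus necessary for optimal speed.

The bounds also hold for individually shaped laser forces in the Lamb-Dicke regime, where no $\pi$ pulses are needed. There they establish a law of the kind conjectured in Ref.~\cite{Peleg2023}, for a limit on the peak force at each ion and with $N\gamma$ in place of the nuclear norm. That conjecture uses the moduli $|\theta_{jk}|$, which is not possible in general. Let $Y$ be the off-diagonal part of a symmetric Hadamard matrix, and let $\theta=\pi Y/8$. For $\delta T\ge\ell$, Eqs.~(\ref{eq:z}) and (\ref{eq:sieve}) give
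\BE
C\bar g^2T^2\sum_j\|f_j\|^2\ge\frac{\mathrm{tr}\,Y\theta}{\|Y\|}\ge\frac\pi8N(\sqrt N-1).
\EE
The matrix of moduli has nuclear norm only $\pi(N-1)/4$. For bounded $\chi$, it therefore underestimates the required amplitude by a factor of order $N^{1/4}$.

These results are scaling laws within the model (\ref{eq:H}). The constants have not been optimized, and we claim no advantage for a particular small register. The gap $\delta$ shrinks as the crystal grows, so at a fixed gradient the additive term eventually dominates \eq{eq:upper}. The bounds hold for a harmonically confined string, but we have not shown that they match there. The lower bounds do not cover circuits that change the spin axis of the force.

We have also assumed ideal $\pi$ pulses that are fast compared with the motion, and we have not minimized their number. In the example of Ref.~\cite{Woelk2016}, the addressing frequencies differ by ten times the trap frequency, but the addressed rotations demonstrated so far are much slower \cite{Boldin2026}. Given sufficiently fast pulses, one dynamic gradient that is neither nulled nor shaped for individual ions generates every Ising gate as fast, up to a constant factor, as $N$ independent forces of the same strength.

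\end{document}
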